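# Optimality of Weighted Distributed Estimation under Communication Constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper determines the smallest risk attainable in one round of communication when a common $p$-dimensional parameter is estimated from $K$ heterogeneous data blocks, each sending $b$ bits. The information matrices of the blocks are known only locally and follow arbitrary distributions with a bounded condition number. When $b$ is much larger than $p$, the optimal risk over all protocols is shown to equal a distortion-rate function of these matrices, up to a factor $1+o(1)$. It is attained by a weighted distributed estimator with compressed weights. The result holds for every $K$ in Gaussian linear models. For smooth likelihoods such as logistic regression, the lower bound holds for every $K$ and is attained when the local biases are negligible. We obtain a necessary and sufficient condition for full efficiency, and exact curves of efficiency against bits. The main tool is a lemma showing that any bounded mixture of centered Gaussian distributions becomes nearly Gaussian after a few auxiliary samples are revealed.

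## 1 Introduction

When data are held at many sites that cannot pool them, the simplest remedy is for each site to send one summary to a central server. The "split-and-conquer" (SaC) estimator averages the local estimators, and it is efficient when the blocks are large and homogeneous (Zhang, Duchi and Wainwright, 2013). Under heterogeneity it is not. Gu and Chen (2022) showed that weighting the local estimators by their inverse covariance matrices attains the efficiency of the generalized method of moments applied to the full data. Their weighted distributed (WD) estimator needs about $p^2/2$ numbers from each block, whereas the SaC estimator needs $p$.

Many procedures lie between these two. Dobriban and Sheng (2020, 2021) found the exact risk of optimal scalar weights in high-dimensional regression, and Tepavčević et al. (2026) studied weighted averaging with data held by the server. Jhunjhunwala et al. (2024) sent structured approximations of the Fisher information, and Alsulaimawi (2026) sent Gram matrices or their random projections. These works do not say how much efficiency a given number of bits can buy, or whether some entirely different use of the bits would beat weighted averaging.

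The existing lower bounds do not settle these questions. The bounds of Zhang, Duchi, Jordan and Wainwright (2013), Braverman et al. (2016) and Han et al. (2018) give minimax rates, and cannot distinguish procedures that differ by an efficiency factor. The solution of the Gaussian CEO problem (Oohama, 1998) is exact, but assumes that the server knows the noise variances. The closest result we know is Theorem 3 of Arjevani and Shamir (2015). For one constructed family of quadratic objectives, it shows that a single round with at most $p^2/128$ bits cannot improve on a local minimizer by more than a constant factor.

This paper solves the one-round problem for budgets much larger than $p$. We show that any protocol is matched, asymptotically and with the sharp constant, by one of the following form. Each block sends its local estimator and a compressed description of its information matrix. The server then weights each local estimator by the inverse of the conditional mean of its covariance matrix given that description. No invariance or other structure is assumed for the information matrices. The optimal risk is therefore the value of a rate-distortion problem for these matrices, and with many blocks full efficiency is possible if and only if they can be compressed with vanishing mean squared error.

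The paper is organized as follows. Section 2 sets out the model and the protocols, and Section 3 describes the gap between the SaC and WD estimators. Section 4 introduces the compressed estimator and states the main theorem. Section 5 evaluates the communication cost of efficiency, and Section 6 gives a discussion. All proofs are in the supplementary materials (SM).

## 2 Preliminaries

We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms, and $\|Y\|_{L^2}=(\mathbb E|Y|^2)^{1/2}$. Shannon entropy $\mathrm{Ent}$ and mutual information $\mathcal I$ are measured in bits. All other logarithms are natural unless marked. The letters $c,c_0,c_1$ denote absolute constants, and $c$ may change from line to line.

The common parameter has the prior $\phi\sim\mathcal N(0,\gamma^{-1}I_p)$ with $\gamma>0$, where a small $\gamma$ gives a diffuse prior. Lower bounds on the resulting Bayes risk are also lower bounds on the worst-case risk. Given $\phi$, the data blocks $\mathcal X_1,\dots,\mathcal X_K$ are independent. Block-specific parameters are integrated out, which leaves a log-likelihood $\ell_k(\phi)$ with score $s_k(\phi)=\nabla\ell_k(\phi)$.

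**Assumption 1 (Heterogeneity).** Block $\mathcal X_k$ contains a symmetric matrix $A_k$ whose distribution $P_k$ does not depend on $\phi$, and $I\preceq A_k\preceq(\kappa-\gamma)I$.

**Assumption 2 (Smoothness).** The function $\ell_k$ is finite and continuously differentiable, $\mathbb E|s_k(\phi)|^2<\infty$, and $\mathbb E\{s_k(\phi)\mid A_k,\phi\}=0$.

**Assumption 3 (Local quadratic approximation).** There are a statistic $S_k$ of $\mathcal X_k$ and a number $\delta\in[0,1]$ such that $\mathbb E|s_k(\phi)-S_k+A_k\phi|^2\le\delta p$.

These assumptions are in force throughout. The matrix $A_k$ is the information in block $k$, and its lower bound $I$ only fixes the unit of $\phi$. The distributions $P_k$ are otherwise arbitrary and may differ across blocks. The server knows $P_k$, but not $A_k$. Define the local covariance matrix and the local estimator as

$$H_k=(A_k+\gamma I)^{-1},\qquad \hat\phi_k=H_kS_k ,$$

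so that $\kappa^{-1}I\preceq H_k\preceq I$.

**Example 1 (Gaussian blocks).** If $S_k\sim\mathcal N(A_k\phi,A_k)$ given $(A_k,\phi)$, then $\delta=0$. This is the Gaussian limit of the local M-estimators of Gu and Chen (2022). It is exact for the regression $Y_k=\mathbf X_k\phi+\mathbf Z_k\lambda_k+\sigma_k\varepsilon_k$ with standard normal errors and $\lambda_k\sim\mathcal N(0,vI)$. In that case $A_k=\mathbf X_k^T(\sigma_k^2I+v\mathbf Z_k\mathbf Z_k^T)^{-1}\mathbf X_k$. The locally known triple $(\mathbf X_k,\mathbf Z_k,\sigma_k)$ may have any distribution compatible with Assumption 1.

**Example 2 (Logistic regression).** A block has $n$ binary responses with linear predictors $o_i+x_i^T\theta$ and known offsets $o_i$. Here $\theta=(\phi,\lambda_k)$ and $\lambda_k\sim\mathcal N(0,\gamma^{-1}I)$. In the usual local scaling the design matrix has bounded operator norm and $\max_i|x_i|^2=O(p/n)$. Suppose that the information matrix at $\theta=0$ has eigenvalues between $1$ and a constant. Then Assumption 3 holds with $\delta=O\{p/(n\gamma^2)\}$, and $A_k$ is a Schur complement of that matrix (Section S.1 of the SM).

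A *protocol with budget $b$* uses a public random seed $\omega$, independent of $\phi$ and the data. Block $k$ draws a message $M_k$, with countably many values, from any distribution depending on $(\mathcal X_k,\omega)$. The only constraint is $\mathrm{Ent}(M_k\mid\omega)\le b$. This includes messages of $b$ bits and prefix codes of expected length at most $b$. The server outputs any function $\hat\phi$ of $(\omega,M_1,\dots,M_K)$. Our object is

$$R(b)=\inf\mathbb E|\hat\phi-\phi|^2,$$

where the infimum is over all protocols with budget $b$.

## 3 SaC versus WD Estimation

For Gaussian blocks the full sample Bayes estimator is $(\gamma I+\sum_kA_k)^{-1}\sum_kS_k$. It reduces to the WD estimator as $\gamma\to0$, and its risk is

$$R_{WD}=\mathbb E\,\mathrm{tr}\Big(\gamma I+\sum_kA_k\Big)^{-1}.$$

If the $A_k$ are identically distributed and $K$ is large, then $R_{WD}\approx K^{-1}\mathrm{tr}\{(\mathbb EA_1)^{-1}\}$. The simple average of the local maximum likelihood estimators has risk $K^{-1}\mathrm{tr}\,\mathbb E(A_1^{-1})$, which can be larger by a factor of order $\kappa$.

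Two difficulties arise between these extremes. First, a message may combine $A_k$ and $S_k$ in any way. Second, when the server has partial knowledge of $H_k$, it sees the local error as a mixture of Gaussian distributions. Such a mixture can carry far more Fisher information than the Gaussian distribution with the same covariance. For instance, if a message leaves two distant candidates for $H_k$, the local error itself will usually reveal which one is correct. Linear aggregation is thus not optimal for a given message. We will show that the advantage of nonlinear aggregation can always be bought with $O(p)$ additional bits.

## 4 Compressed Weighted Distributed Estimator

### 4.1 Formulation and Results

A *compression of rate $b$* consists of a seed $\omega$ and variables $V_k$, drawn independently from distributions depending only on $(A_k,\omega)$, such that $\mathcal I(A_k;V_k\mid\omega)\le b$ for each $k$. Put

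$$\bar H_k=\mathbb E(H_k\mid\omega,V_k),\qquad \bar A_k=\bar H_k^{-1}-\gamma I,\qquad B=\gamma I+\sum_k\bar A_k. \tag{1}$$

Then $I\preceq\bar A_k\preceq(\kappa-\gamma)I$ and $KI\preceq B\preceq K\kappa I$. The compressed weighted distributed (cWD) estimator is

$$\hat\phi^{cWD}=B^{-1}\sum_k\bar H_k^{-1}\hat\phi_k .$$

Note that the covariance matrix is averaged first and inverted afterwards. Define

$$D(b)=\inf\mathbb E\,\mathrm{tr}(B^{-1}),\qquad \bar D(b)=\inf\mathrm{tr}\{(\mathbb EB)^{-1}\}, \tag{2}$$

where both infima are over compressions of rate $b$. These functions depend only on $\gamma$ and $P_1,\dots,P_K$.

**Proposition 1.**

(i) If $K\delta\le1$, then $\mathbb E|\hat\phi^{cWD}-\phi|^2\le\mathbb E\,\mathrm{tr}(B^{-1})+8\kappa^3(K\delta)^{1/2}p/K$, with equality when $\delta=0$.

(ii) The function $D$ is convex and nonincreasing, $p/(K\kappa)\le D(b)\le p/K$, and $\bar D(b)\le D(b)\le\bar D(b)+\kappa^2p/K^2$.

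Algorithm 1 turns the estimator into a protocol.

> **Algorithm 1: compressed Weighted Distributed (cWD) estimator**
>
> 1. Fix a compression of rate slightly below $b$ that nearly attains $D$.
> 2. Block $k$ generates and encodes $V_k$ with the help of the public seed.
> 3. Block $k$ rounds $\hat\phi_k$ to a grid by unbiased randomized rounding, and sends it with $V_k$.
> 4. The server computes $\bar H_k$ and $B$ from (1), and returns $\hat\phi^{cWD}$ with the rounded local estimators.

**Theorem 1.** There is an absolute constant $c_0$ with the following property. Let $\epsilon\in(0,1/2)$ and $\Lambda=(2\kappa/\epsilon)^{c_0}$, and suppose that $b\ge\Lambda\,p\log(2+1/\gamma)$. Then, for all $p$, $K$ and $P_1,\dots,P_K$:

(i) if $\delta\le1/\Lambda$, every protocol with budget $b$ has risk at least $(1-\epsilon)D(b)$;

(ii) if $K\delta\le1/\Lambda$, Algorithm 1 can be implemented with budget $b$ and risk at most $(1+\epsilon)D(b)$.

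For Gaussian blocks with $\kappa$ and $\gamma$ fixed, the theorem says that

$$R(b)/D(b)\to1\quad\text{whenever}\quad b/p\to\infty,$$

uniformly in the number of blocks and in the distributions of the information matrices. Thus nothing is gained asymptotically by coding the estimator and its covariance jointly, or by aggregating nonlinearly.

In Example 2 with $\gamma$ fixed, the lower bound needs only $p=o(n)$ and places no restriction on $K$. The matching upper bound needs $K=o(n/p)$, which prevents the local biases from accumulating. It is the counterpart of the condition $K=o(n)$ of Gu and Chen (2022) for fixed $p$.

### 4.2 Gaussian Approximation of Covariance Mixtures

The lower bound rests on the following lemma.

**Lemma 1.** Let $\Sigma$ be a random $d\times d$ matrix with $\chi^{-1}I\preceq\Sigma\preceq I$, and let $s=1/(2\chi)$. Let $(\mathcal V_j)_{j\ge0}$ be a filtration. Suppose that for each $j\ge1$ there is a $\mathcal V_j$-measurable vector $y_j$ whose distribution given $(\Sigma,\mathcal V_{j-1})$ is $\mathcal N(0,\Sigma-sI)$. Let $x$ be $\mathcal N(0,\Sigma)$ given $\Sigma$ and all the $\mathcal V_j$, and put $\bar\Sigma_j=\mathbb E(\Sigma\mid\mathcal V_j)$. Then

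$$\sum_{j\ge1}\mathbb E\big|\mathbb E(\Sigma^{-1}x\mid x,\mathcal V_j)-\bar\Sigma_j^{-1}x\big|^2\le230\chi^2d,$$

$$\sum_{j\ge1}\mathbb E\,\mathrm{KL}\big\{\mathrm{Law}(x\mid\mathcal V_j)\,\|\,\mathcal N(0,\bar\Sigma_j)\big\}\le115\chi^2d .$$

A number of samples independent of the dimension therefore makes the mixture Gaussian up to a small error per coordinate. So few samples are in general far from enough to estimate $\Sigma$.

The proof draws on two known ideas. Conditioning on extra samples until an increment becomes small is the pinning method of Montanari (2008) and Raghavendra and Tan (2012). Rotating two independent copies to force Gaussianity goes back to Kac (1939), and was used for information inequalities by Geng and Nair (2014). Here the rotation yields a linearity test for the score, in the spirit of Blum et al. (1993).

The next lemma applies this to an arbitrary message. The passage to non-Gaussian likelihoods uses the Wasserstein continuity of entropy (Otto and Villani, 2000; Polyanskiy and Wu, 2016).

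**Lemma 2.** There is an absolute constant $c_1$ with the following property. Let $\eta\in(0,1)$, $\Lambda_\eta=(2\kappa/\eta)^{c_1}$ and $\delta\le1/\Lambda_\eta$. Any message with $\mathrm{Ent}(M_k\mid\omega)\le b$ can be enlarged to a variable $M_k^+$, generated from $(\mathcal X_k,\omega,M_k)$ and independent noise, that contains $M_k$ and a square-integrable vector $m_k$. With $\bar H_k=\mathbb E(H_k\mid\omega,M_k^+)$, it satisfies

(a) $\mathcal I(A_k;M_k^+\mid\omega,\phi)\le b+\Lambda_\eta\,p\log(2+1/\gamma)$;

(b) $\mathbb E\big|\mathbb E\{s_k(\phi)\mid\phi,\omega,M_k^+\}-\gamma\phi+\bar H_k^{-1}(\phi-m_k)\big|^2\le\eta p$;

(c) $\mathbb E\|\mathbb E(H_k\mid\phi,\omega,M_k^+)-\bar H_k\|_F^2\le\eta p$.

Part (b) says that the enlarged message has nearly the score of a Gaussian experiment with information $\bar A_k$. Parts (a) and (c) allow the message to be reinterpreted as a compression of $A_k$, with $\phi$ treated as part of the public seed.

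## 5 Communication Cost of Efficiency

In this section $\kappa$ is fixed, and

$$K\to\infty,\qquad K\delta\to0,\qquad b/\{p\log(2+1/\gamma)\}\to\infty. \tag{3}$$

Let $d_k(b)=p^{-1}\inf\mathbb E\|A_k-\tilde A\|_F^2$, where the infimum is over random matrices $\tilde A$ with $\mathcal I(A_k;\tilde A)\le b$. This is Shannon's distortion-rate function of $A_k$. Put $d(b)=K^{-1}\sum_kd_k(b)$.

**Corollary 1.** Under (3),

$$\kappa^{-6}d(b)-o(1)\le\frac{R(b)}{R_{WD}}-1\le\kappa^4d(b)+o(1).$$

In particular, a one-round protocol with budget $b$ can attain the efficiency of the WD estimator if and only if $d(b)\to0$.

Suppose, for example, that the $A_k$ are identically distributed with a density on an affine space of dimension $q$, and have differential entropy $h_0$ bits. Shannon's bounds (Cover and Thomas, 2006, Chapter 10) give

$$\frac{q\,2^{2h_0/q}}{2\pi e\,p}\;2^{-2b/q}\le d(b)\le\frac{\mathbb E\|A_1-\mathbb EA_1\|_F^2}{p}\;2^{-2b/q}. \tag{4}$$

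When the two prefactors are of constant order, the efficiency loss is of order $2^{-2b/q}$, up to the $o(1)$ terms. Full efficiency is then possible exactly when $b/q\to\infty$.

The constants in Corollary 1 tend to one as $\kappa\to1$, so the corollary is sharp under weak heterogeneity. Let $\Xi$ be an isotropic Gaussian element of the space of symmetric matrices, with $\mathbb E\|\Xi\|_F^2=p\sigma^2$. Let $A_k$ be distributed as $(1+3\sigma)I+\Xi$ conditioned on $\|\Xi\|\le3\sigma$. This event has probability tending to one as $p\to\infty$, so both prefactors in (4) tend to $\sigma^2$. For small fixed $\sigma$ and $\gamma$,

$$\frac{R(b)}{R_{WD}}-1=\{1+O(\sigma+\gamma)\}\,\sigma^2\,2^{-4b/p^2}+o(1).$$

Each further $p^2/4$ bits halves the loss. For periodic band matrices of half-width $w\gg\log p$, the same event is again likely (Bandeira and van Handel, 2016), and the exponent becomes $-2b/(pw)$.

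For randomly oriented information matrices, the whole curve can be given at any strength of heterogeneity.

**Corollary 2.** Let $H_k=U_kH_0U_k^T$, with $H_0$ fixed and the $U_k$ Haar distributed on the orthogonal group. For $\lambda>0$ define

$$\Phi(\lambda)=\max_\Omega\,\log\int\exp\big[\lambda\{2\,\mathrm{tr}\,\Omega-\mathrm{tr}(\Omega^2UH_0U^T)\}\big]\,dU,$$

where $\Omega$ ranges over diagonal matrices with entries in $[1,\kappa]$. Under (3),

$$R(b)=\{1+o(1)\}\frac{p}{K\,\iota(b)},\qquad \iota(b)=\inf_{\lambda>0}\frac{b\log2+\Phi(\lambda)}{\lambda p}-\gamma .$$

The integral is the Harish-Chandra–Itzykson–Zuber integral. Its limit on the scale $\lambda\asymp p$, which corresponds to $b\asymp p^2$, was found by Guionnet and Zeitouni (2002).

## 6 Discussion

This paper identifies the optimal one-round risk under heterogeneity and shows that weighted averaging attains it. Beyond the cost of sending the local estimator, bits are useful only for describing the weights. The design of a one-round protocol is thereby reduced to the lossy compression of a covariance matrix.

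The results have the following limits. They do not cover budgets of order $p$, where the quantization of the local estimator matters at first order. The upper bound uses public randomness, expected code length and knowledge of the $P_k$, and it makes no claim about the computational cost of the optimal compression. For non-Gaussian likelihoods with more blocks than Theorem 1(ii) allows, the lower bound remains valid, but we have not shown that it is attained. Interactive protocols, such as those of Jordan et al. (2019) and Duan et al. (2022), are not subject to the bound.

## Supplementary Materials

### S.1 Standard facts and Example 2

Write $\mathcal W$ for the quadratic Wasserstein distance, $h$ for differential entropy and $\mathcal J(f)=\int|\nabla\log f|^2f$ for Fisher information. The densities below have finite second moments.

**(F1)** If $f$ is a positive $C^1$ density with $\mathcal J(f)<\infty$, then $\int\nabla f(x)(x-a)^Tdx=-I$ for every $a$. This is integration by parts.

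**(F2)** If $N$ is Gaussian with covariance at most $I$ and $Q$ has a positive $C^1$ density, then
$$\mathcal W^2(Q,N)\le2\,\mathrm{KL}(Q\|N)\le\mathbb E_Q|\nabla\log(dQ/dN)|^2 .$$
These are the Talagrand and logarithmic Sobolev inequalities (Villani, 2009, Chapters 21 and 22).

**(F3)** For densities $f$ and $g$, $h(f)\ge h(g)-\mathcal W(f,g)\mathcal J(f)^{1/2}$. This is the HWI inequality for Lebesgue measure (Otto and Villani, 2000; Villani, 2009, Chapter 20).

**(F4)** A vector $T\in\mathbb Z^p$ satisfies $\mathrm{Ent}(T)\le cp\log(2+\mathbb E|T|^2/p)$. To see this, add uniform noise on the unit cube and use the Gaussian maximum entropy bound.

**(F5)** If $\mathcal I(A;V\mid\omega)\le b$, there is a seed $\omega'$ independent of $(A,\omega)$ such that $V$ can be represented as a function of $(A,\omega,\omega')$ with $\mathrm{Ent}(V\mid\omega,\omega')\le b+\log_2(b+1)+4$. This is the conditional strong functional representation lemma (Li and El Gamal, 2018).

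Let $r_k=s_k(\phi)-S_k+A_k\phi$. The posterior of $\phi$ given $\mathcal X_k$ has score

$$\xi_k:=s_k(\phi)-\gamma\phi=-H_k^{-1}(\phi-\hat\phi_k)+r_k. \tag{S1}$$

By (F2) and Assumption 3,

$$\|\phi-\hat\phi_k\|_{L^2}\le2\sqrt p,\qquad\|\xi_k\|_{L^2}\le3\kappa\sqrt p. \tag{S2}$$

For any $\sigma$-field $\mathcal V$ and $\bar H=\mathbb E(H\mid\mathcal V)$, expanding the product gives

$$\Gamma:=\mathbb E(H^{-1}\mid\mathcal V)-\bar H^{-1}=\mathbb E\{(H^{-1}-\bar H^{-1})H(H^{-1}-\bar H^{-1})\mid\mathcal V\}. \tag{S3}$$

In particular $0\preceq\Gamma\preceq\kappa I$.

*Verification of Example 2.* Let $N$ be the information matrix at $\theta=0$. Write the joint score as $s(\theta)=s(0)-N\theta+r$. The logistic function has a bounded second derivative, so $r=\mathbf X^Tv$ with $|v_i|\le(x_i^T\theta)^2$, where $\mathbf X$ is the design matrix. Hence $\mathbb E|r|^2=O\{p^2/(n\gamma^2)\}$.

Put $T=N_{\phi\lambda}(N_{\lambda\lambda}+\gamma I)^{-1}$, which has bounded norm. Since $\mathbb E(s_\lambda-\gamma\lambda_k\mid\mathcal X_k,\phi)=0$, the marginal score equals

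$$\mathbb E\{s_\phi-T(s_\lambda-\gamma\lambda_k)\mid\mathcal X_k,\phi\}=S_k-A_k\phi+\mathbb E(r_\phi-Tr_\lambda\mid\mathcal X_k,\phi),$$

where $S_k=s_\phi(0)-Ts_\lambda(0)$ and $A_k=N_{\phi\phi}-TN_{\lambda\phi}$. Jensen's inequality gives the stated $\delta$.

### S.2 Proof of Proposition 1

(i) Let $\mathbf V=(\omega,V_1,\dots,V_K)$, which is independent of $\phi$. Put $\psi_k=\bar H_k^{-1}H_k\xi_k+\gamma\phi$. By (S1),

$$\hat\phi^{cWD}-\phi=B^{-1}\Big(\sum_k\psi_k-\gamma\phi\Big)-B^{-1}\sum_k\bar H_k^{-1}H_kr_k. \tag{S4}$$

Given $(\mathbf V,\phi)$ the $\psi_k$ are independent. They have mean zero, because $\mathbb E(H_k\xi_k\mid\mathbf V,\phi)=-\gamma\bar H_k\phi$.

By (F1) and (S1), $\mathbb E(\xi_k\xi_k^T\mid\mathcal X_k)=H_k^{-1}+\mathbb E(\xi_kr_k^T\mid\mathcal X_k)$. Therefore

$$\mathbb E(\psi_k\psi_k^T\mid\mathbf V)=\bar A_k+\bar H_k^{-1}\,\mathbb E(H_k\xi_kr_k^TH_k\mid\mathbf V)\,\bar H_k^{-1}.$$

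By (S2), the first term of (S4) has second moment within $3\kappa^3\delta^{1/2}p/K$ of $\mathbb E\,\mathrm{tr}(B^{-1})$. The second term has $L^2$ norm at most $\kappa(\delta p)^{1/2}$. Since $\mathrm{tr}(B^{-1})\le p/K$, expanding the square proves (i).

(ii) Convexity follows by letting the seed choose between two compressions. Monotonicity is immediate, and the bounds on $D$ follow from $KI\preceq B\preceq K\kappa I$. Jensen's inequality gives $\bar D\le D$.

For the last bound, give each block an independent copy of the seed and include it in $V_k$. This preserves the rate and $\mathbb EB$, and makes the $\bar A_k$ independent. With $G=(\mathbb EB)^{-1}$ and $Z=B-\mathbb EB$, we have $B^{-1}=G-GZG+GZB^{-1}ZG$. Hence

$$\mathbb E\,\mathrm{tr}(B^{-1})\le\mathrm{tr}\,G+K^{-3}\,\mathbb E\|Z\|_F^2\le\mathrm{tr}\,G+\kappa^2p/K^2. \tag{S5}$$

This completes the proof. ∎

### S.3 Proof of Lemma 1

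Let $\rho_j(x)=\mathbb E(\Sigma^{-1}x\mid x,\mathcal V_j)$. As a function of its argument, $-\rho_j$ is the score of $\mathrm{Law}(x\mid\mathcal V_j)$. The sequence $\rho_j(x)$ is a martingale, so the increments $a_j=\mathbb E|\rho_{j+1}(x)-\rho_j(x)|^2$ satisfy

$$\sum_{j\ge0}a_j\le\mathbb E\,\mathrm{tr}(\Sigma^{-1})\le\chi d. \tag{S6}$$

Fix $j\ge0$.

*Step 1: the score is nearly additive.* Let $g$ be an independent standard normal vector and $x'=y_{j+1}+\sqrt s\,g$. Given $(\Sigma,\mathcal V_j)$, the vectors $x$ and $x'$ are independent $\mathcal N(0,\Sigma)$. Put $N=\mathbb E(\Sigma^{-1}\mid x,x',\mathcal V_j)$. Since

$$\sigma(x,\mathcal V_j)\subset\sigma(x,x',\mathcal V_j)\subset\sigma(x,g,\mathcal V_{j+1}),$$

and conditioning on $g$ does not change $\rho_{j+1}(x)$, we have $\mathbb E|Nx-\rho_j(x)|^2\le a_j$.

Let $x_\pm=(x\pm x')/\sqrt2$. The pairs $(x',x)$ and $(x_+,x_-)$ generate the same $\sigma$-field as $(x,x')$. They also have the same joint distribution with $(\Sigma,\mathcal V_j)$. The last bound therefore holds, with the same $N$, for $x'$ and for $x_+$. As $Nx_+=(Nx+Nx')/\sqrt2$,

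$$\Big\|\rho_j(x_+)-\frac{\rho_j(x)+\rho_j(x')}{\sqrt2}\Big\|_{L^2}\le(1+\sqrt2)\,a_j^{1/2}. \tag{S7}$$

*Step 2: the score is nearly linear under each component.* Condition on $(\Sigma,\mathcal V_j)$ and expand $\rho_j=\sum_{i\ge0}f_i$ into Hermite components under $\mathcal N(0,\Sigma)$. Components of different degrees are orthogonal as functions of $(x,x')$, and

$$\mathbb E\langle f_i(x_+),f_i(x)\rangle=\mathbb E\langle f_i(x_+),f_i(x')\rangle=2^{-i/2}\|f_i\|_{L^2}^2 .$$

The conditional second moment of the expression in (S7) is thus

$$(\sqrt2-1)^2\|f_0\|_{L^2}^2+\sum_{i\ge1}\big(2-2^{(3-i)/2}\big)\|f_i\|_{L^2}^2 .$$

Every coefficient with $i\ne1$ is at least $(\sqrt2-1)^2$. Write $f_1(x)=Lx$, where the matrix $L$ depends on $(\Sigma,\mathcal V_j)$. Then

$$\mathbb E|\rho_j(x)-Lx|^2\le(1+\sqrt2)^4a_j\le34a_j. \tag{S8}$$

*Step 3: one more sample reveals the linear map.* Define the $\mathcal V_{j+1}$-measurable matrix

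$$\hat L=s^{-1/2}\,\mathbb E_g\{\rho_j(y_{j+1}+\sqrt s\,g)\,g^T\},$$

where $\mathbb E_g$ integrates over $g$ only. The same formula applied to $f_1$ returns $L$. The coordinates of $g$ are orthonormal, so Bessel's inequality gives

$$\|\hat L-L\|_F^2\le s^{-1}\,\mathbb E_g|\rho_j(x')-Lx'|^2 .$$

By (S8), $\mathbb E\|\hat L-L\|_F^2\le68\chi a_j$. Given $(\Sigma,\mathcal V_{j+1})$ the vector $x$ is centered with covariance at most $I$, so also $\mathbb E|(\hat L-L)x|^2\le68\chi a_j$. By the triangle inequality,

$$\mathbb E|\rho_{j+1}(x)-\hat Lx|^2\le\big(1+\sqrt{34}+\sqrt{68\chi}\big)^2a_j\le230\chi a_j .$$

*Step 4: conclusion.* We have $\mathbb E\{\rho_{j+1}(x)x^T\mid\mathcal V_{j+1}\}=I$ and $\mathbb E(xx^T\mid\mathcal V_{j+1})=\bar\Sigma_{j+1}$. Hence $\bar\Sigma_{j+1}^{-1}x$ is the best approximation of $\rho_{j+1}(x)$ by a $\mathcal V_{j+1}$-measurable linear map, and it may replace $\hat Lx$ in the last bound. Summing over $j$ and using (S6) proves the first inequality. The second follows from (F2). ∎

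### S.4 Proof of Lemma 2

We drop the index $k$. Let $t\in(0,\kappa^{-2}]$, to be chosen at the end, and suppose that $\delta\le t^4$.

*Step 1: rounding and coupling.* Let $m$ be a nearest point to $\hat\phi$ in the grid $(t^2/\kappa)\mathbb Z^p$. Put $z=\phi-m$ and $w=H^{-1}z$. By (S1),

$$\xi=-w+\tilde r,\qquad\|\tilde r\|_{L^2}\le2t^2\sqrt p. \tag{S9}$$

By (S2) and (F4), $\mathrm{Ent}(m)\le cp\log\{\kappa(2+1/\gamma)/t\}$.

Let $Q$ be the distribution of $z$ given $(\mathcal X,\omega,M)$. It depends only on $\mathcal X$. By (F2), $\mathbb E\,\mathrm{KL}\{Q\|\mathcal N(0,H)\}\le2t^4p$. There is also a vector $z^\circ$, conditionally $\mathcal N(0,H)$, with $\|z-z^\circ\|_{L^2}\le2t^2\sqrt p$.

Take an independent standard normal vector $g$ and set

$$u=\sqrt t\,w+g,\qquad x=(z,u),\qquad x^\circ=(z^\circ,\sqrt t\,H^{-1}z^\circ+g).$$

Conditionally on $(\mathcal X,\omega,M)$, the vector $x^\circ$ is centered Gaussian with covariance

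$$\Sigma=\begin{pmatrix}H&\sqrt t\,I\\ \sqrt t\,I&I+tH^{-1}\end{pmatrix}.$$

Since $\|\sqrt t\,H^{-1}\|\le1$, the map $(z^\circ,g)\mapsto x^\circ$ and its inverse have norm at most $2$. The eigenvalues of $\Sigma$ therefore lie in $[1/(4\kappa),4]$.

*Step 2: side information.* Given $(\mathcal X,\omega,M)$, draw independent vectors

$$y_j\sim\mathcal N\{0,\Sigma/4-I/(32\kappa)\},\qquad z_j\sim Q,\qquad j\ge1,$$

independently of $(z,z^\circ,g)$. Let $\mathcal V_j$ be generated by $\omega$, $M$, $m$ and $(y_i,z_i)_{i\le j}$. Lemma 1 applies to $x^\circ/2$ with $d=2p$ and $\chi=16\kappa$.

The vectors $z$ and $z_{j+1}$ have the same joint distribution with $(H,\mathcal V_j)$. Hence

$$\mathbb E\|\mathbb E(H\mid z,\mathcal V_j)-\mathbb E(H\mid\mathcal V_j)\|_F^2\le\mathbb E\|\mathbb E(H\mid\mathcal V_{j+1})\|_F^2-\mathbb E\|\mathbb E(H\mid\mathcal V_j)\|_F^2 .$$

The right-hand sides sum to at most $p$. Combining this with Lemma 1, we can fix $j\le\lceil t^{-2}\rceil$ such that

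$$\mathbb E\,\mathrm{KL}\{\mathrm{Law}(x^\circ\mid\mathcal V)\|\mathcal N(0,\bar\Sigma)\}+\mathbb E\|\mathbb E(H\mid z,\mathcal V)-\bar H\|_F^2\le c\kappa^2t^2p. \tag{S10}$$

Here $\mathcal V=\mathcal V_j$, $\bar H=\mathbb E(H\mid\mathcal V)$ and $\bar\Sigma=\mathbb E(\Sigma\mid\mathcal V)$. Let $M^+=(M,m,(y_i,z_i)_{i\le j})$, and note that $\sigma(z,\mathcal V)=\sigma(\phi,\omega,M^+)$.

The conditional distribution of each pair $(y_i,z_i)$ has expected divergence at most $cp\log(2\kappa)$ from the standard normal distribution. For $z_i$ this uses

$$\mathrm{KL}\{Q\|\mathcal N(0,I)\}\le\mathrm{KL}\{Q\|\mathcal N(0,H)\}+(p/2)\log\kappa .$$

This divergence bounds the information that the pair adds about $A$. The chain rule now gives

$$\mathcal I(A;M^+\mid\omega,\phi)\le b+\mathrm{Ent}(m)+c\,t^{-2}p\log(2\kappa). \tag{S11}$$

*Step 3: two entropy bounds.* Let $N$ be a symmetric matrix determined by $(\mathcal X,\mathcal V)$ with $\|N\|\le\kappa^2$. The coupling gives

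$$|\mathbb E\,z^TNz-\mathbb E\,\mathrm{tr}(NH)|\le\kappa^2\|z-z^\circ\|_{L^2}\|z+z^\circ\|_{L^2}\le8\kappa^2t^2p. \tag{S12}$$

Gibbs' inequality and (S12) with $N=\bar H^{-1}$ yield

$$h(z\mid\mathcal V)\le\tfrac12\mathbb E\log\det(2\pi e\bar H)+c\kappa^2t^2p. \tag{S13}$$

Given $(\mathcal X,\mathcal V)$, the vector $x$ has score $(\xi+\sqrt t\,H^{-1}g,\,-g)$. By (S2) and the convexity of Fisher information, $\mathbb E\,\mathcal J\{\mathrm{Law}(x\mid\mathcal V)\}\le11\kappa^2p$. Also $\|x-x^\circ\|_{L^2}\le3t^2\sqrt p$. Given $\mathcal V$, the vector $x^\circ$ is centered with covariance $\bar\Sigma$. Thus (F3) and (S10) give

$$h(x\mid\mathcal V)\ge\tfrac12\mathbb E\log\det(2\pi e\bar\Sigma)-c\kappa^2t^2p. \tag{S14}$$

*Step 4: the conditional score.* By the Schur complement formula, $\det\bar\Sigma=\det\bar H\,\det(I+t\Gamma)$, with $\Gamma$ as in (S3). Subtract (S13) from (S14), and use $\log\det(I+t\Gamma)\ge t\,\mathrm{tr}\,\Gamma-t^2\kappa^2p/2$. This gives

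$$h(u\mid z,\mathcal V)\ge\tfrac p2\log(2\pi e)+\tfrac t2\,\mathbb E\,\mathrm{tr}\,\Gamma-c\kappa^2t^2p .$$

Let $\bar w=\mathbb E(w\mid z,\mathcal V)$. The vector $u-\sqrt t\,\bar w$ has second moment $p+t\,\mathbb E|w-\bar w|^2$. The Gaussian maximum entropy bound therefore gives

$$h(u\mid z,\mathcal V)\le\tfrac p2\log(2\pi e)+\tfrac t2\,\mathbb E|w-\bar w|^2 .$$

It follows that $\mathbb E|w-\bar w|^2\ge\mathbb E\,\mathrm{tr}\,\Gamma-c\kappa^2tp$.

On the other hand, (S3) and (S12) with $N=(H^{-1}-\bar H^{-1})^2$ give $\mathbb E|w-\bar H^{-1}z|^2\le\mathbb E\,\mathrm{tr}\,\Gamma+8\kappa^2t^2p$. By the orthogonality of conditional expectation,

$$\mathbb E|\bar w-\bar H^{-1}z|^2=\mathbb E|w-\bar H^{-1}z|^2-\mathbb E|w-\bar w|^2\le c\kappa^2tp. \tag{S15}$$

Choose $t=\eta/(c\kappa^2)$ with $c$ large. Then (a) follows from (S11), (b) from (S9) and (S15), and (c) from (S10), provided $c_1$ is large enough. ∎

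### S.5 Proof of Theorem 1

Put $\epsilon'=\epsilon/(4\kappa)$, so that $\epsilon'p/K\le\epsilon D(b)/4$ by Proposition 1(ii).

**Lower bound.** Consider a protocol with budget $b$ and finite risk $R$. Apply Lemma 2 to each block, with independent auxiliary noise and $\eta^{1/2}=\epsilon'^2/(6\kappa^4)$. Let $\Delta=\Lambda_\eta\,p\log(2+1/\gamma)$. Define $\bar A_k$ and $B$ as in (1) from the matrices $\bar H_k$ of Lemma 2. Put

$$\mathcal F=\sigma(\omega,M_1^+,\dots,M_K^+),\qquad\bar s_k=\mathbb E\{s_k(\phi)\mid\phi,\omega,M_k^+\},\qquad\rho=\sum_k\bar s_k-\gamma\phi .$$

The pairs $(\mathcal X_k,M_k^+)$ are independent given $(\phi,\omega)$. Hence $\rho$ is the conditional expectation, given $(\phi,\mathcal F)$, of the score of the full sample posterior. Applying (F1) to that posterior gives the identity behind the van Trees inequality (Gill and Levit, 1995):

$$\mathbb E\langle G\rho,\phi-\psi\rangle=-\mathbb E\,\mathrm{tr}\,G. \tag{S16}$$

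It holds for every bounded $\mathcal F$-measurable matrix $G$ and every square-integrable $\mathcal F$-measurable vector $\psi$. By Lemma 2(b),

$$\bar s_k-\gamma\phi=-\bar H_k^{-1}(\phi-m_k)+e_k,\qquad\mathbb E|e_k|^2\le\eta p. \tag{S17}$$

We show that $R\ge D(b+\Delta)-\epsilon'p/K$, by separating two cases.

*Case 1: $K\ge2\kappa^2/\epsilon'$.* Take the nonrandom matrix $G=(\mathbb EB)^{-1}$, for which $\|G\|\le1/K$. By (S16) with $\psi=\hat\phi$,

$$R\ge2\,\mathrm{tr}\,G-\mathbb E|G\rho|^2 .$$

Given $(\phi,\omega)$ the $\bar s_k$ are independent and centered. Writing $\bar\xi_k=\bar s_k-\gamma\phi$, we obtain

$$\mathbb E|G\rho|^2=\sum_k\mathbb E|G\bar\xi_k|^2-(K-1)\gamma\,\mathrm{tr}(G^2).$$

Apply (F1) to the posterior given block $k$, and use (S17) and (S2). This gives

$$\mathbb E|G\bar\xi_k|^2=\mathrm{tr}\{G^2\,\mathbb E(\bar H_k^{-1})\}+\mathbb E\langle G^2\bar\xi_k,e_k\rangle\le\mathrm{tr}\{G^2\,\mathbb E(\bar H_k^{-1})\}+3\kappa\eta^{1/2}p/K^2 .$$

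Hence $\mathbb E|G\rho|^2\le\mathrm{tr}\,G+3\kappa\eta^{1/2}p/K$, and so $R\ge\mathrm{tr}\,G-3\kappa\eta^{1/2}p/K$.

Now draw $V_k$ from the conditional distribution of $(\omega,M_k^+)$ given $A_k$, independently across $k$. Since $A_k$ is independent of $(\omega,\phi)$, Lemma 2(a) gives $\mathcal I(A_k;V_k)\le b+\Delta$. This compression has the same $\mathbb EB$, so $\mathrm{tr}\,G\ge\bar D(b+\Delta)$. By Proposition 1(ii),

$$R\ge D(b+\Delta)-(3\kappa\eta^{1/2}+\kappa^2/K)\,p/K\ge D(b+\Delta)-\epsilon'p/K .$$

*Case 2: $K<2\kappa^2/\epsilon'$.* Take $G=B^{-1}$ and put

$$\mu=B^{-1}\sum_k\bar H_k^{-1}m_k,\qquad D_0=\mathbb E\,\mathrm{tr}(B^{-1}),\qquad a=\|B^{-1}\rho\|_{L^2}.$$

By (S17), $B^{-1}\rho=-(\phi-\mu)+B^{-1}\sum_ke_k$, and the last term has $L^2$ norm at most $(\eta p)^{1/2}$. Identity (S16) with $\psi=\mu$ gives $a^2\le D_0+a(\eta p)^{1/2}$. Thus $a\le D_0^{1/2}+(\eta p)^{1/2}$.

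With $\psi=\hat\phi$, the same identity gives $D_0\le aR^{1/2}$. Therefore $R^{1/2}\ge D_0^{1/2}-(\eta p)^{1/2}$. Since $D_0\le p$, we conclude that $R\ge D_0-2\eta^{1/2}p$.

It remains to compare $D_0$ with $D$. The pair $(\omega,\phi)$ is independent of $(A_1,\dots,A_K)$, and given this pair the variables $(A_k,M_k^+)$ are independent across $k$. By Lemma 2(a), their joint distribution defines a compression of rate $b+\Delta$, whose seed is distributed as $(\omega,\phi)$. Its conditional means are $\bar H_k'=\mathbb E(H_k\mid\phi,\omega,M_k^+)$. Let $B'$ be the corresponding matrix in (1). By Lemma 2(c),

$$\mathbb E|\mathrm{tr}(B^{-1})-\mathrm{tr}(B'^{-1})|\le\frac{\sqrt p\,\kappa^2}{K^2}\sum_k\mathbb E\|\bar H_k-\bar H_k'\|_F\le\kappa^2\eta^{1/2}p .$$

Hence $R\ge D(b+\Delta)-3\kappa^2\eta^{1/2}p\ge D(b+\Delta)-\epsilon'p/K$.

In both cases, the convexity of $D$ and $D(0)\le p/K$ give $D(b)\le D(b+\Delta)+(\Delta/b)\,p/K$. For $c_0$ large we have $\Delta/b\le\epsilon'$ and $\delta\le1/\Lambda_\eta$. This proves (i).

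**Upper bound.** Choose a compression of rate $b'=(1-\epsilon')b$ with $\mathbb E\,\mathrm{tr}(B^{-1})\le D(b')+\epsilon'p/K$. By convexity, $D(b')\le D(b)+\epsilon'p/K$. By (F5), with independent seeds for the blocks, each $V_k$ can be sent with entropy at most $b'+\log_2(b'+1)+4$.

Round each coordinate of $\hat\phi_k$, independently and without bias, to the grid of mesh $\epsilon'/\kappa$. The rounding errors are conditionally independent and centered, so they add at most $\epsilon'^2p/K$ to the risk. By (S2) and (F4), the rounded vector has entropy at most $cp\log\{\kappa(2+1/\gamma)/\epsilon'\}$.

For $c_0$ large, the total entropy is at most $b$ and $8\kappa^3(K\delta)^{1/2}\le\epsilon'$. By Proposition 1(i), the risk is at most $D(b)+4\epsilon'p/K\le(1+\epsilon)D(b)$. ∎

### S.6 Proofs of the corollaries

Under (3), Theorem 1 and Proposition 1(ii) give $R(b)=\bar D(b)+o(p/K)$. Let $B_\infty=\gamma I+\sum_k\mathbb EA_k$. Jensen's inequality and the argument for (S5) give $R_{WD}=\mathrm{tr}(B_\infty^{-1})+o(p/K)$.

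*Proof of Corollary 1.* For any compression, $B_\infty-\mathbb EB=\sum_k\mathbb E\Gamma_k\succeq0$, with $\Gamma_k$ as in (S3). Differentiating the trace of the inverse along the segment from $\mathbb EB$ to $B_\infty$ gives

$$(K\kappa)^{-2}\sum_k\mathbb E\,\mathrm{tr}\,\Gamma_k\le\mathrm{tr}\{(\mathbb EB)^{-1}\}-\mathrm{tr}(B_\infty^{-1})\le K^{-2}\sum_k\mathbb E\,\mathrm{tr}\,\Gamma_k .$$

By (S3), $\mathbb E\,\mathrm{tr}\,\Gamma_k=\mathbb E\|H_k^{-1/2}(H_k-\bar H_k)\bar H_k^{-1}\|_F^2$. This lies between $1$ and $\kappa^3$ times $\mathbb E\|H_k-\bar H_k\|_F^2$.

Every compression of rate $b$ satisfies

$$\mathbb E\|H_k-\bar H_k\|_F^2\ge\kappa^{-4}\,\mathbb E\|A_k-\bar A_k\|_F^2\ge\kappa^{-4}p\,d_k(b).$$

Conversely, take $V_k=\tilde A$ nearly attaining $d_k(b)$. We may assume that $\tilde A=\mathbb E(A_k\mid\tilde A)$, so that $\tilde A\succeq I$. Then

$$\mathbb E\|H_k-\bar H_k\|_F^2\le\mathbb E\|H_k-(\tilde A+\gamma I)^{-1}\|_F^2\le\mathbb E\|A_k-\tilde A\|_F^2 .$$

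Thus $\bar D(b)-\mathrm{tr}(B_\infty^{-1})$ lies between $\kappa^{-6}d(b)p/K$ and $\kappa^3d(b)p/K$. Dividing by $R_{WD}\in[p/(K\kappa),\,p/K]$ completes the proof. ∎

*Proof of Corollary 2.* Let $\iota^*(b)=\sup p^{-1}\mathbb E\,\mathrm{tr}\,\bar A_1$, over compressions of rate $b$. By Jensen's inequality, $\bar D(b)\ge p/\{\gamma+K\iota^*(b)\}$. Equality holds, because rotating $A_k$ by an independent Haar matrix included in the seed makes $\mathbb E\bar A_k$ a multiple of the identity. It remains to show that $\iota^*=\iota$.

Let $f(H,\Omega)=2\,\mathrm{tr}\,\Omega-\mathrm{tr}(\Omega^2H)$. Over symmetric $\Omega$, the maximum of $f(\bar H,\Omega)$ is $\mathrm{tr}(\bar H^{-1})$, attained at $\Omega=\bar H^{-1}$. Since $f$ is affine in $H$,

$$p\{\iota^*(b)+\gamma\}=\sup\{\mathbb Ef(H,\Omega):\ \mathcal I(H;\Omega)\le b,\ I\preceq\Omega\preceq\kappa I\}.$$

The Donsker–Varadhan inequality, applied conditionally on $\Omega$, gives

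$$\lambda\,\mathbb Ef(H,\Omega)-\mathcal I(H;\Omega)\log2\le\Phi(\lambda).$$

To attain this bound, let $\Omega_0$ be a maximizer in the definition of $\Phi(\lambda)$. Give $(U,O)$ the density $\exp\{\lambda f(UH_0U^T,O\Omega_0O^T)-\Phi(\lambda)\}$ with respect to the product of two Haar measures. Both marginals are Haar. For $H=UH_0U^T$ and $\Omega=O\Omega_0O^T$ we therefore have

$$\mathcal I(H;\Omega)\log2\le\mathcal I(U;O)\log2=\lambda\,\mathbb Ef(H,\Omega)-\Phi(\lambda).$$

Hence $\Phi(\lambda)=\sup_{b\ge0}[\lambda p\{\iota^*(b)+\gamma\}-b\log2]$. The function $\iota^*$ is nondecreasing, and it is concave because the seed can choose between two compressions. Legendre duality gives $\iota^*(b)=\iota(b)$ for $b>0$. ∎
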